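# Settling the Sample Complexity of Preemptive Stochastic Scheduling

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to a poly-logarithmic factor, how many samples per job are needed to learn a $(1+\epsilon)$-optimal preemptive policy for $n$ jobs with independent random sizes. The answer is $\tilde\Theta(n\epsilon^{-2})$ for total completion time, weighted completion time and total flow time, and $\tilde\Theta(n^2\epsilon^{-2})$ for weighted flow time. The upper bounds allow release dates, arbitrary weights, and any packing constraints on the processing rates, including unrelated machines. They assume only that the sizes have finite means, under which even the optimal cost cannot be estimated from samples. All of them follow from one black-box reduction to scheduling with known distributions. The lower bounds come from one family of single-machine instances.

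## 1 Introduction

Suppose $n$ jobs share a machine. Job $j$ has a weight $w_j$ and a random size $P_j\sim D_j$, which is revealed only when the job finishes. The sizes are independent, and the scheduler may preempt. Which job should it run, to minimize the expected weighted completion time? The classical answer [14, 16] assigns to a job that has received $x$ units of service the Gittins index
$$
w_j\cdot\sup_{t>0}\frac{\Pr[P_j\le x+t\mid P_j>x]}{\mathbb E[\min\{P_j-x,t\}\mid P_j>x]},
$$
and runs a job of largest index.

This rule takes the distributions as input, whereas a scheduler usually has only records of past runs. How many samples from each $D_j$ does it need to come within a factor $1+\epsilon$ of the best policy that knows the distributions? The same question arises with release dates, with several machines, and for flow time, where optimal policies have no known simple description. Scheduling from samples or inaccurate distributions has been studied in several recent works [3, 10, 12, 13]. We know of no earlier bound on this sample complexity for arbitrary distributions, even on one machine. Table 1 lists the closest results.

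### 1.1 Previous Approaches

| Setting | Information about sizes | Guarantee |
|---|---|---|
| One machine, total completion time | None | Ratio $2$ [11] |
| Packing constraints, weighted completion time | None | Ratio $O(1)$ [7] |
| One machine, total completion time | All tails, up to a factor $\alpha$ | Ratio $\alpha^6$ [10] |
| M/G/1 queue, one size distribution | Samples | Convergence to the optimum [3, 12] |

*Table 1: The closest earlier guarantees.*

**Robust Index Policies.** Moseley, Newman, Pruhs and Zhou [10] showed that an arbitrarily small error in the distributions can cost the Gittins policy a factor $\Omega(n)$. They repaired the policy for predictions that match *every* tail probability up to a multiplicative error in size and in probability. Samples do not provide such predictions, since $m$ samples miss events of probability well below $1/m$. Ramakrishna, Harlev and Scully [12] proved high-probability bounds for the Gittins policy of the empirical distribution in the M/G/1 queue. Gast, Gaujal and Obrecht [3] analyzed a shifted variant. These analyses use the index structure of a single server. The steady-state results are incomparable with ours.

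**Learning Monotone Problems.** Guo, Huang and Zhang [5] learned auctions by shifting each empirical tail probability $q$ by about $\sqrt{q(1-q)/m}$. They showed that such a shift moves a suitably truncated product distribution by only $\tilde O(n/m)$ in KL divergence. Guo, Huang, Tang and Zhang [4] extended this to all bounded *strongly monotone* problems, in which the optimal policy for one distribution does no worse on a more favorable one. If only the optimal value is monotone, the bounds in [1, 17] depend on the support size. These general theorems have errors proportional to the largest possible cost, which is infinite in our setting.

**Unobserved Tails.** An event that never occurs in the samples may account for almost all of a job's expected size. So no argument that estimates expected costs can work. Without preemption this obstacle is fatal. Take two unit jobs, one of which instead has size $q^{-2}$ with probability $q$. As $q\to0$, any fixed number of samples fails to identify that job, and the learner loses a factor approaching $3/2$.

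### 1.2 Our Contributions

With preemption, the problem is learnable for all distributions with finite means. Table 2 gives the bounds. They do not depend on the weights, the release dates, or the machines.

| Objective | Lower bound (Sec. 4) | Upper bound (Sec. 3) |
|---|---|---|
| Total completion time | $\Omega(n\epsilon^{-2})$ | $\tilde O(n\epsilon^{-2})$ |
| Weighted completion time | $\Omega(n\epsilon^{-2})$ | $\tilde O(n\epsilon^{-2})$ |
| Total flow time | $\Omega(n\epsilon^{-2})$ | $\tilde O(n\epsilon^{-2})$ |
| Weighted flow time | $\Omega(n^2\epsilon^{-2})$ | $\tilde O(n^2\epsilon^{-2})$ |

*Table 2: Samples per job. The notation $\tilde O$ hides a factor $\log^3(n/\epsilon)$.*

The dependence on $n$ persists at low accuracy. With $o(n)$ samples per job, no learner asymptotically beats the ratio $2$ that round robin achieves with none (Appendix A).

**Our Algorithm.** From half of the samples we build a pessimistic model, by raising the empirical tail probabilities and cutting off the rarest sizes. The shape of this shift is that of [5]. We compute a policy for the model and run it on virtual jobs. The size of a virtual job is the model's quantile at the rank of the real size among the other half of the samples. Ranks are exactly uniform, as in conformal prediction [15] and the surrogate-ranking mechanisms of Hartline and Taggart [6]. Hence the policy sees precisely the distribution it was designed for.

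Any approximation algorithm for known distributions can be plugged in. On one machine without release dates, the Gittins rule gives a polynomial-time learner with near-optimal sample complexity. In general, the running time depends on the algorithm plugged in.

**Analysis via Simulation.** We measure waiting time, which excludes a job's own processing time. The excluded part cannot be estimated, but it is the same for all policies. If a real job outlasts its virtual copy, a *rescue* rule takes over, and the extra waiting grows only with the square root of the job's size. Unobserved tails are therefore cheap. The quality of the rescue is the only part of the proof that depends on the objective.

**Analysis via Information Theory.** It remains to show that pessimism barely increases the optimal waiting cost. For the bulk of each distribution, we use a high-moment version of the divergence argument of [5]. This controls even polynomially rare events, and so gives a multiplicative error.

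**Analysis via Optimality.** In the tails, the shift changes probabilities by constant factors. There we use the fact that a near-optimal policy cannot gain by handing a job to the rescue at any age. This gives a differential inequality, which limits how fast the waiting cost grows along the tail of one job.

**Lower Bound Constructions.** Many jobs are rarely nonzero, and each hides a bit that determines whether it should be tried first. Hidden bits of this kind are also used for auctions [2, 5]. For weighted flow time, we add a stream of unit jobs that makes every wrong decision about $n$ times more costly. The relevant events can then be about $n$ times rarer.

### 1.3 Other Related Works

Megow and Vredeveld [8] gave a $2$-approximation for preemptive weighted completion time with release dates on identical machines, when the distributions are known and discrete. Te Rietmole and Uetz [13] studied non-preemptive sequencing from one sample per job, and proposed the study of more samples. Merlis et al. [9] learned job types online. Our machine model is that of Im, Kulkarni and Munagala [7].

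## 2 Preliminaries

### 2.1 Model

Job $j\in[n]$ has a known release date $r_j\ge0$, a known weight $w_j>0$, and a size $P_j\ge0$. The size vector $\mathbf P$ is drawn from $\mathbf D=D_1\times\dots\times D_n$, where every $D_j$ has a finite mean. A job is *present* if it is released and unfinished.

At each time $t$, the scheduler serves the present jobs at rates $\mathbf y(t)$ from a known bounded polytope $\mathcal Y=\{\mathbf y\ge0:A\mathbf y\le\mathbf 1\}$ with $A\ge0$. Identical, related and unrelated machines are special cases [7]. We scale each job so that its largest feasible rate is $1$. Then
$$
\{\mathbf y\ge0:\textstyle\sum_jy_j\le1\}\subseteq\mathcal Y\subseteq[0,1]^n,
$$
and the left-hand side is the case of a single machine. The completion time $C_j$ is the first time $t\ge r_j$ at which job $j$ has received service $P_j$.

A *policy* chooses rates from its own coins and the completions seen so far. All policies and selections below are taken to be measurable. The objective is the weighted completion time $\sum_jw_jC_j$ or the weighted flow time $\sum_jw_j(C_j-r_j)$. The *total* completion and flow times are the cases $w_j\equiv1$. Let $\mathrm{Cost}(\pi,\mathbf D)$ be the expected objective of policy $\pi$, and let $\mathrm{Opt}(\mathbf D)=\inf_\pi\mathrm{Cost}(\pi,\mathbf D)$.

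**Waiting Cost.** Define
$$
\mathrm{wait}(\pi,\mathbf P)=\sum_jw_j(C_j-r_j-P_j)=\int_0^\infty\sum_{j\text{ present}}w_j\big(1-y_j(t)\big)\,dt .
$$
The integrand is nonnegative, and the scheduler observes it. Let $\mathrm{Wait}(\pi,\mathbf D)$ be the expected waiting cost, and let $V(\mathbf D)$ be its infimum over policies. Write $\mu_j(\mathbf D)=w_j\mathbb E[P_j]$ and $M(\mathbf D)=\sum_j\mu_j(\mathbf D)$. Then
$$
\mathrm{Cost}(\pi,\mathbf D)=\mathrm{Wait}(\pi,\mathbf D)+M(\mathbf D)+R,\qquad \mathrm{Opt}(\mathbf D)=V(\mathbf D)+M(\mathbf D)+R, \tag{1}
$$
where $R=\sum_jw_jr_j$ for completion time and $R=0$ for flow time.

**Sample Complexity.** A learner receives $m$ independent samples from each $D_j$ and outputs a policy $\pi$. The sample complexity is the least $m$ for which some learner achieves $\mathrm{Cost}(\pi,\mathbf D)\le(1+\epsilon)\mathrm{Opt}(\mathbf D)$ with probability $0.9$ on every instance. We prove our upper bounds in expectation over the samples. Since $\mathrm{Cost}\ge\mathrm{Opt}$, Markov's inequality turns an expected ratio of $1+\epsilon/10$ into this guarantee.

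### 2.2 Technical Preliminaries

**Tails and Quantiles.** For $x\ge0$ let $q_D(x)=\Pr_{P\sim D}[P>x]$, and let $p_D(u)=\min\{x\ge0:q_D(x)\le u\}$. Then
$$
p_D(u)>x\iff u<q_D(x). \tag{2}
$$
In particular $p_D(U)\sim D$ when $U$ is uniform on $(0,1)$.

Suppose $D$ has finite support, and $f:[0,1]\to[0,1]$ is nondecreasing with $f(0)=0$ and $f(1)=1$. We write $f(D)$ for the distribution with tail function $f\circ q_D$. Its support is contained in that of $D$. For product distributions we apply $f$ to every coordinate.

**Concentration.** Let $\theta(q)=\arcsin\sqrt q$.

**Lemma 1.** *Let $E$ be the empirical distribution of $N$ samples from $D$, and let $0<\beta\le1$. With probability at least $1-\frac{24}{\beta}e^{-N\beta^2/36}$, we have $|\theta(q_E(x))-\theta(q_D(x))|\le\beta/3$ for all $x$.*

*Proof.* For Bernoulli distributions with means $z$ and $q$, Jensen's inequality gives
$$
\mathrm{KL}(z\|q)\ge-2\ln\Big(\sqrt{zq}+\sqrt{(1-z)(1-q)}\Big)=-2\ln\cos\big(\theta(z)-\theta(q)\big)\ge\big(\theta(z)-\theta(q)\big)^2 .
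$$
Write the samples as $p_D(U_i)$, and let $F(q)$ be the fraction of the $U_i$ below $q$. Then $q_E=F\circ q_D$. By the Chernoff bound, each fixed $q$ has $|\theta(F(q))-\theta(q)|\le\beta/6$ except with probability $2e^{-N\beta^2/36}$. Apply this on a grid of at most $12/\beta$ points, including $0$ and $1$, whose consecutive $\theta$-values differ by at most $\beta/6$. Monotonicity of $F$ extends the bound to all $q$, with a further error of $\beta/6$. ∎

**Scheduling without Distributions.** We use two policies that know nothing about the sizes. The first is the standard *weighted least attained service* rule (WLAS). It serves the present jobs with the smallest ratio of received service to weight, splitting a total rate of $1$ in proportion to their weights.

**Lemma 2.** *If WLAS takes over at any moment, the waiting cost incurred afterwards is at most*
$$
\Lambda(\mathbf P)=\sum_j\sum_{i\ne j}\sqrt{w_iP_i\,w_jP_j}.
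$$
*Moreover, $\mathbb E_{\mathbf D}[\Lambda^2]^{1/2}\le nM(\mathbf D)$.*

*Proof.* While $j$ is present, $1-y_j=\sum_{i\ne j}y_i$. During this time, job $i$ is served only if its ratio is at most that of $j$, which is at most $P_j/w_j$. So $i$ receives at most $\min\{P_i,w_iP_j/w_j\}$. It thus contributes at most $\min\{w_jP_i,w_iP_j\}\le\sqrt{w_iP_iw_jP_j}$ to the waiting cost of $j$.

By independence, this square root has $L^2$ norm $\sqrt{\mu_i\mu_j}$. Hence $\|\Lambda\|_2\le(\sum_j\sqrt{\mu_j})^2\le nM$. ∎

The second policy is Proportional Fairness (PF).

**Lemma 3** (Im, Kulkarni and Munagala [7]). *There is an absolute constant $c_0\ge1$ with the following property. For every packing polytope and all weights, release dates and sizes, the policy PF, which learns sizes only at completion, has weighted completion time at most $c_0$ times that of the best schedule for those sizes.*

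## 3 Upper Bounds

We give one algorithm and one analysis for all four objectives. The objective enters through a single parameter $\rho$, which we bound in Section 3.3.

### 3.1 Scheduling by Ranks

**Definition 1.** A *padding* gives each job a cap $\tau_j\in[0,\infty]$ and a finite virtual size $Q_j$. The virtual size is a known function of $P_j$ and the scheduler's coins, and it satisfies
$$
\min\{P_j,\tau_j\}\le Q_j\le\tau_j .
$$

**Definition 2.** An instance has *rescue ratio* $\rho\ge1$ if there are nonnegative functions $B_j$ of $\mathbf P_{-j}$ such that:

1. $\mathbb E_{\mathbf D}[B_j]\le\rho\,\mathrm{Opt}(\mathbf D)$ for every $j$ and every product distribution $\mathbf D$.
2. For every policy $\pi$ and every padding, there is a policy $\mathrm{Sim}(\pi)$ such that, for all sizes and coins,
$$
\mathrm{wait}(\mathrm{Sim}(\pi),\mathbf P)\le\mathrm{wait}(\pi,\mathbf Q)+\sum_j\mathbf 1[P_j>\tau_j]\Big(B_j+2\sqrt{w_jP_jB_j}\Big). \tag{3}
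$$

Fix an instance with rescue ratio $\rho$, and fix $0<\epsilon\le\frac12$. Set
$$
L=\ln\frac{en\rho}{\epsilon},\qquad a=\frac1{\sqrt{n\rho}},\qquad \beta=\frac{\epsilon a}{L},\qquad N=\Big\lceil\frac{36}{\beta^2}\ln\frac{48n^2}{\beta\epsilon}\Big\rceil .
$$
Then $L\ge1$, $\ln(1/\beta)\le2L$, and $N=O(n\rho\,\epsilon^{-2}L^3)$. For a cutoff $\gamma\in[\beta^2,a^2]$, define
$$
s(q)=\begin{cases}0&\text{if }q<\gamma,\\ \sin^2\big(\min\{\theta(q)+\beta,\ \theta(1)\}\big)&\text{if }q\ge\gamma.\end{cases}
$$
This function is nondecreasing, and the addition formula for the sine gives
$$
s(q)\le q+2\beta\sqrt{q(1-q)}+\beta^2 . \tag{4}
$$

An *$\alpha$-planner* takes a finitely supported product distribution and returns a policy whose cost on it is at most $\alpha$ times the optimum. A $(1+\epsilon)$-planner always exists.

> **Algorithm 1: Scheduling by Ranks**
>
> *Input:* two batches of $N$ samples for each job, and a planner.
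>
> 1. Let $E_j$ be the empirical distribution of the first batch of job $j$. Let $\mathbf E=E_1\times\dots\times E_n$ and $\hat{\mathbf E}=s(\mathbf E)$. Let $\hat\pi$ be the planner's policy for $\hat{\mathbf E}$.
> 2. Let $\tau_j=\min\{x\ge0:q_{E_j}(x)<\gamma\}$.
> 3. Let $T_{j1},\dots,T_{jN}$ be the second batch, and let $\xi_j$ be an independent uniform coin in $[0,1)$. Define the following functions of the unknown size $P_j$:
> $$U_j=\frac{\#\{i:T_{ji}>P_j\}+\xi_j\,(1+\#\{i:T_{ji}=P_j\})}{N+1},\qquad Q_j=p_{\hat E_j}(U_j).$$
> 4. Test whether $\dfrac{1+\#\{i:T_{ji}>x\}}{N+1}\le q_{\hat E_j}(x)$ for all $j$ and all $0\le x<\tau_j$.
> 5. If the test passes, output $\mathrm{Sim}(\hat\pi)$ for the padding $(\boldsymbol\tau,\mathbf Q)$. Otherwise output WLAS.

The test involves only the samples. The next lemma shows that Step 5 is well defined.

**Lemma 4.** *Over the samples, the coins, and $\mathbf P\sim\mathbf D$, the following hold.*

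*a) Conditioned on the first batches, $\mathbf Q\sim\hat{\mathbf E}$.*

*b) If the test passes, then $(\boldsymbol\tau,\mathbf Q)$ is a padding.*

*c) The test fails with probability at most $\epsilon/n$.*

*d) $\Pr[P_j>\tau_j]\le2\gamma$ for every $j$.*

*Proof.* **Part a)** Sort $P_j,T_{j1},\dots,T_{jN}$, breaking ties at random. By exchangeability, the number of samples placed above $P_j$ is uniform on $\{0,\dots,N\}$. Adding an independent uniform number in $[0,1)$ gives a variable with the law of $(N+1)U_j$. So $U_j$ is uniform. The $U_j$ are independent of each other and of the first batches.

**Part b)** Since $q_{\hat E_j}(\tau_j)=0$, we have $Q_j\le\tau_j$. If $0\le x<\min\{P_j,\tau_j\}$, then
$$
U_j<\frac{1+\#\{i:T_{ji}\ge P_j\}}{N+1}\le\frac{1+\#\{i:T_{ji}>x\}}{N+1}\le q_{\hat E_j}(x).
$$
By (2), $Q_j>x$. Hence $Q_j\ge\min\{P_j,\tau_j\}$.

**Part c)** By the choice of $N$, the conclusion of Lemma 1 holds for all $2n$ batches except with probability $\epsilon/n$. Suppose it does. Fix $j$ and $x<\tau_j$. Let $q$ be the fraction of the second batch above $x$, and let $q_+=(1+Nq)/(N+1)$. With $\varphi=\arctan(N^{-1/2})\le\beta/3$,
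$$
\cos\theta(q_+)=\cos\theta(q)\cos\varphi\ge\cos(\theta(q)+\varphi).
$$
Therefore $\theta(q_+)\le\theta(q)+\beta/3\le\theta(q_{E_j}(x))+\beta$. Since $q_{E_j}(x)\ge\gamma$, this gives $q_+\le s(q_{E_j}(x))$.

**Part d)** If $P_j>\tau_j$, then fewer than $\gamma N$ samples of the first batch are at least $P_j$. By exchangeability, this has probability at most $\lceil\gamma N\rceil/(N+1)$, which is at most $2\gamma$ because $\gamma N\ge1$. ∎

**Theorem 1.** *There is an absolute constant $C$ such that the following holds for all $0<\epsilon\le\frac12$, all release dates, all packing polytopes, and all product distributions $\mathbf D$ with finite means. With suitable parameters, Algorithm 1 outputs a policy $\pi$ with $\mathbb E[\mathrm{Cost}(\pi,\mathbf D)]\le(1+\epsilon)\mathrm{Opt}(\mathbf D)$, provided that:*

1. *$m\ge Cn\epsilon^{-2}\log^3(n/\epsilon)$, for total completion time or total flow time;*
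2. *$m\ge Cn\epsilon^{-2}\log^3(n/\epsilon)$, for weighted completion time;*
3. *$m\ge Cn^2\epsilon^{-2}\log^3(n/\epsilon)$, for weighted flow time.*

*Given any $\alpha$-planner, it achieves the ratio $(1+\epsilon)\alpha$ with $\epsilon^{-4}$ in place of $\epsilon^{-2}$.*

### 3.2 Meta Analysis

All constants in $O(\cdot)$ are absolute.

#### Step 1: Analysis via Simulation

We first bound the expectation of a term in (3). Let $\Gamma=\rho\,\mathrm{Opt}(\mathbf D)$. Suppose that $(P_j,\tau_j)$ is independent of $\mathbf P_{-j}$ and that $\Pr[P_j>\tau_j]\le q$. By Cauchy–Schwarz, $\mathbb E\big[\mathbf 1[P_j>\tau_j]\sqrt{w_jP_j}\big]\le\sqrt{q\mu_j}$ and $\mathbb E\sqrt{B_j}\le\sqrt\Gamma$. Hence
$$
\mathbb E\Big[\mathbf 1[P_j>\tau_j]\big(B_j+2\sqrt{w_jP_jB_j}\big)\Big]\le q\Gamma+2\sqrt{q\,\mu_j(\mathbf D)\,\Gamma}. \tag{5}
$$

**Lemma 5.** *The output $\pi$ of Algorithm 1 satisfies*
$$
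\mathbb E[\mathrm{Wait}(\pi,\mathbf D)]\le\mathbb E[\mathrm{Wait}(\hat\pi,\hat{\mathbf E})]+\big(\epsilon+5\sqrt{n\rho\gamma}\big)\mathrm{Opt}(\mathbf D).
$$

*Proof.* The test is independent of $\mathbf P$. By Lemmas 2 and 4c, a failed test contributes at most $\frac\epsilon n\cdot nM(\mathbf D)\le\epsilon\,\mathrm{Opt}(\mathbf D)$.

If the test passes, (3) applies. Its right-hand side is nonnegative, and it is defined whether or not the test passes. So we may bound this contribution by its unconditional expectation. By Lemma 4a, the first term has expectation $\mathbb E[\mathrm{Wait}(\hat\pi,\hat{\mathbf E})]$. By Lemma 4d and (5), the sum has expectation at most
$$
2n\gamma\Gamma+2\sum_j\sqrt{2\gamma\mu_j\Gamma}\le2n\gamma\Gamma+2\sqrt{2n\gamma M\Gamma}\le5\sqrt{n\rho\gamma}\,\mathrm{Opt}(\mathbf D).
$$
The last step uses $M\le\mathrm{Opt}$ and $n\rho\gamma\le1$. ∎

Simulation also shows that larger jobs cannot decrease the optimal waiting cost.

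**Lemma 6.** *If $\mathbf D$ and $\mathbf D'$ have finite supports and $q_{D_j}\le q_{D'_j}$ for all $j$, then $V(\mathbf D)\le V(\mathbf D')$.*

*Proof.* Couple $P_j\sim D_j$ and $Q_j\sim D'_j$ so that $P_j\le Q_j$. Generate $Q_j$ from $P_j$ using independent coins. This is a padding with infinite caps, so (3) gives $\mathrm{Wait}(\mathrm{Sim}(\pi),\mathbf D)\le\mathrm{Wait}(\pi,\mathbf D')$ for every $\pi$. ∎

We must now compare $V(s(\mathbf E))$ with $V(\mathbf E)$. The next two steps do this for an arbitrary finitely supported product distribution $\mathbf E$.

#### Step 2: Analysis via Information Theory

The derivative of the shift in (4) is unbounded near $0$ and $1$. We first handle a smoothed shift,
$$
G(q)=q+2\beta\Big(\sqrt{q(1-q)+a^2}-a\Big).
$$
It satisfies $G(0)=0$, $G(1)=1$ and $G(q)\ge q$. Its derivative $g$ obeys
$$
|g(q)-1|=\frac{\beta\,|1-2q|}{\sqrt{q(1-q)+a^2}}\le\frac\beta a=\frac\epsilon L\le\frac12, \tag{6}
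$$
$$
\int_0^1(g-1)^2\le2\beta^2\int_0^{1/2}\frac{dq}{q/2+a^2}=4\beta^2\ln\Big(1+\frac1{4a^2}\Big)\le4\beta^2L. \tag{7}
$$
Let $\tilde{\mathbf E}=G(\mathbf E)$. By (6), $G(q)\le2q$, so $\mu_j(\tilde{\mathbf E})\le2\mu_j(\mathbf E)$.

**Lemma 7.** $V(\tilde{\mathbf E})\le V(\mathbf E)+O(\epsilon)\,\mathrm{Opt}(\mathbf E)$.

*Proof.* Write $M=M(\mathbf E)$. If $M=0$, all sizes vanish and there is nothing to prove.

**Change of measure.** Let $U_1,\dots,U_n$ be independent, and let $P_j=p_{E_j}(U_j)$. By (2), $\mathbf P\sim\mathbf E$ if the $U_j$ are uniform, and $\mathbf P\sim\tilde{\mathbf E}$ if they have density $g$. The likelihood ratio between the two cases is $Z=\prod_jg(U_j)$.

Let $k=L/\epsilon\ge2$, so that $k|g-1|\le1$ by (6). We use $e^x\le1+x+x^2$ for $|x|\le1$, together with $\int(g-1)=0$ and (7):
$$
\int_0^1g^k\le\int_0^1e^{k(g-1)}\le1+4k^2\beta^2L\le1+\frac{4L}n .
$$
So under the uniform law $\mathbb E[Z^k]\le e^{4L}$, and
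$$
\mathbb E\big[Z\,\mathbf 1[Z>e^{14\epsilon}]\big]\le e^{-14\epsilon(k-1)}\,\mathbb E[Z^k]\le e^{-3L}.
$$
Consequently, every function $\phi$ of the sizes and independent coins with values in $[0,K]$ satisfies
$$
\mathbb E_{\tilde{\mathbf E}}[\phi]\le e^{14\epsilon}\,\mathbb E_{\mathbf E}[\phi]+Ke^{-3L}. \tag{8}
$$

**Truncating the cost.** Let $\pi$ be any policy, and set $K=n^2M/\epsilon^2$. Let $\pi'$ follow $\pi$ until the accumulated waiting cost reaches $K$, and then switch to WLAS. Put $\phi=\min\{\mathrm{wait}(\pi,\mathbf P),K\}$. By Lemma 2 and the inequality $\Lambda\le\epsilon K+\Lambda^2/(\epsilon K)$,
$$
\mathrm{wait}(\pi',\mathbf P)\le\phi+\Lambda\cdot\mathbf 1[\phi=K]\le(1+\epsilon)\phi+\frac{\Lambda^2}{\epsilon K}.
$$
We have $Ke^{-3L}\le\epsilon M$, and Lemma 2 gives $\mathbb E_{\tilde{\mathbf E}}[\Lambda^2]\le4n^2M^2$. So (8) yields
$$
V(\tilde{\mathbf E})\le(1+\epsilon)\big(e^{14\epsilon}\,\mathrm{Wait}(\pi,\mathbf E)+\epsilon M\big)+4\epsilon M .
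$$
Taking the infimum over $\pi$ proves the lemma. ∎

#### Step 3: Analysis via Optimality

Define $\Delta(q)=3\min\{q,\ \beta\sqrt q,\ \beta a\}$. We claim that
$$
s(q)\le G(q)+\Delta(G(q))\qquad\text{for all }q\in[0,1]. \tag{9}
$$
This is trivial for $q<\gamma$. For $q\ge\gamma$ we have $\beta\le\min\{\sqrt q,a\}$, so (4) gives
$$
s(q)-G(q)\le2\beta\min\{\sqrt q,a\}+\beta^2\le\Delta(q)\le\Delta(G(q)).
$$
The next lemma bounds the effect of this remaining shift on one job.

**Lemma 8.** *Let $\mathbf D$ and $\mathbf D'$ have finite supports and differ only in job $j$. Suppose that $q_{D'_j}\le q_{D_j}+\Delta\circ q_{D_j}$. Then*
$$
V(\mathbf D')\le V(\mathbf D)+\frac{27\epsilon}n\,\mathrm{Opt}(\mathbf D)+12\epsilon\,\mu_j(\mathbf D).
$$

*Proof.* Write $\Gamma=\rho\,\mathrm{Opt}(\mathbf D)$, $\mu=\mu_j(\mathbf D)$ and $p=p_{D_j}$. Fix $\zeta>0$ and a policy $\pi$ with $\mathrm{Wait}(\pi,\mathbf D)\le V(\mathbf D)+\zeta$.

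Let $\psi(u)$ be the expected waiting cost of $\pi$ when $P_j=p(u)$ and $\mathbf P_{-j}\sim\mathbf D_{-j}$. This is a finite, nonnegative step function on $(0,1)$ with $\int_0^1\psi=\mathrm{Wait}(\pi,\mathbf D)$. Let $\Psi(q)=\frac1q\int_0^q\psi$.

**Growth along the tail.** Fix $q\in(0,1)$. Consider the padding with $\tau_j=p(q)$ and $Q_j=\min\{P_j,p(q)\}$, in which all other jobs keep their sizes and have infinite caps. If $P_j=p(U)$, then $Q_j=p(\max\{U,q\})$. Also $\Pr[P_j>\tau_j]\le q$. So (3) and (5) give
$$
\int_0^1\psi-\zeta\le V(\mathbf D)\le\mathrm{Wait}(\mathrm{Sim}(\pi),\mathbf D)\le q\psi(q)+\int_q^1\psi+q\Gamma+2\sqrt{q\mu\Gamma}.
$$
Rearranging, we get that for all but finitely many $q$,
$$
-\Psi'(q)=\frac{\Psi(q)-\psi(q)}q\le\frac\Gamma q+\frac{2\sqrt{\mu\Gamma}}{q^{3/2}}+\frac\zeta{q^2}.
$$
The function $\Psi$ is continuous and piecewise smooth on $(0,1]$, and $\Psi(1)\le\Gamma+\zeta$. Integrating from $q$ to $1$ gives
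$$
\Psi(q)\le\Gamma\Big(1+\ln\frac1q\Big)+4\sqrt{\frac{\mu\Gamma}q}+\frac\zeta q .
$$
For $q\ge\beta^2$ we have $\ln(1/q)\le4L$, and hence
$$
\int_0^q\psi\le5L\Gamma q+4\sqrt{\mu\Gamma q}+\zeta. \tag{10}
$$

**Cost of the shift.** Let $H(u)=\min\{1,u+\Delta(u)\}$. This is a distribution function on $[0,1]$ with density at most $1+\Delta'$. If $U\sim H$, then $p(U)$ has tail function $H\circ q_{D_j}\ge q_{D'_j}$. By Lemma 6,
$$
V(\mathbf D')\le\int_0^1\psi\,dH\le V(\mathbf D)+\zeta+\int_0^1\psi\,\Delta' .
$$

The derivative $\Delta'(u)$ equals $3$ on $(0,\beta^2)$, equals $\frac{3\beta}{2\sqrt u}$ on $(\beta^2,a^2)$, and vanishes afterwards. It is nonincreasing. So $\Delta'(u)=\nu([u,1])$ almost everywhere, for a measure $\nu$ of total mass $3$ on $[\beta^2,a^2]$. By Fubini's theorem,
$$
\int q\,d\nu=\Delta(1)=3\beta a,\qquad \int\sqrt q\,d\nu=\int_0^1\frac{\Delta'(u)}{2\sqrt u}\,du=3\beta\Big(1+\frac12\ln\frac a\beta\Big)\le6\beta L .
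$$
Integrating (10) against $\nu$ now gives
$$
\int_0^1\psi\,\Delta'\le15L\beta a\,\Gamma+24L\beta\sqrt{\mu\Gamma}+3\zeta=\frac{15\epsilon}n\mathrm{Opt}(\mathbf D)+24\epsilon\sqrt{\frac{\mu\,\mathrm{Opt}(\mathbf D)}n}+3\zeta .
$$
Apply the AM–GM inequality to the square root, and let $\zeta\to0$. ∎

**Corollary 9.** *For every finitely supported product distribution $\mathbf E$, the distribution $\hat{\mathbf E}=s(\mathbf E)$ satisfies*
$$
\mu_j(\hat{\mathbf E})\le\Big(1+\frac{3\beta}{\sqrt\gamma}\Big)\mu_j(\mathbf E),\qquad V(\hat{\mathbf E})\le V(\mathbf E)+O(\epsilon)\,\mathrm{Opt}(\mathbf E).
$$

*Proof.* By (4) and $\gamma\ge\beta^2$, we have $s(q)\le(1+3\beta/\sqrt\gamma)\,q\le4q$ for all $q$. Integrating the tail functions gives the first claim.

Let $\mathbf H^j$ take its first $j$ coordinates from $\hat{\mathbf E}$ and the others from $\tilde{\mathbf E}$. Put $Y_j=V(\mathbf H^j)+4\,\mathrm{Opt}(\mathbf E)$. Since $M(\mathbf H^j)\le4M(\mathbf E)$, equation (1) gives $\mathrm{Opt}(\mathbf H^j)\le Y_j$. By (9), Lemma 8 applies to $\mathbf H^{j-1}$ and $\mathbf H^j$, so
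$$
Y_j\le\Big(1+\frac{27\epsilon}n\Big)Y_{j-1}+24\epsilon\,\mu_j(\mathbf E).
$$
Thus $Y_n\le e^{27\epsilon}(Y_0+24\epsilon M(\mathbf E))$. Lemma 7 gives $Y_0=O(\mathrm{Opt}(\mathbf E))$. Hence $V(\hat{\mathbf E})-V(\tilde{\mathbf E})=Y_n-Y_0\le O(\epsilon)\mathrm{Opt}(\mathbf E)$. Adding the bound of Lemma 7 finishes the proof. ∎

**Corollary 10.** *With an $\alpha$-planner and $2N=O(n\rho\,\epsilon^{-2}L^3)$ samples per job, the output $\pi$ of Algorithm 1 satisfies*
$$
\mathbb E[\mathrm{Cost}(\pi,\mathbf D)]\le\Big(\alpha+O(\alpha\epsilon)+\frac{3(\alpha-1)\beta}{\sqrt\gamma}+5\sqrt{n\rho\gamma}\Big)\mathrm{Opt}(\mathbf D).
$$

*Proof.* By (1) and Corollary 9,
$$
\mathrm{Wait}(\hat\pi,\hat{\mathbf E})\le V(\hat{\mathbf E})+(\alpha-1)\mathrm{Opt}(\hat{\mathbf E})\le V(\mathbf E)+\Big(\alpha-1+O(\alpha\epsilon)+\frac{3(\alpha-1)\beta}{\sqrt\gamma}\Big)\mathrm{Opt}(\mathbf E).
$$
Averaged over the samples, a draw from $\mathbf E$ has law $\mathbf D$. So every fixed policy has the same expected cost, and the same expected waiting cost, on $\mathbf E$ as on $\mathbf D$. It follows that $\mathbb E[V(\mathbf E)]\le V(\mathbf D)$ and $\mathbb E[\mathrm{Opt}(\mathbf E)]\le\mathrm{Opt}(\mathbf D)$. Substitute into Lemma 5, and add $M(\mathbf D)+R$ to both sides. ∎

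### 3.3 Proof of Theorem 1

With $\gamma=\beta^2$ and $\alpha\le1+\epsilon$, Corollary 10 gives the ratio $1+O(\epsilon)$. With $\gamma=\beta^2/\epsilon$ and any $\alpha$, it gives $\alpha(1+O(\sqrt\epsilon))$. After rescaling $\epsilon$, it therefore suffices to prove the rescue ratios $1$, $c_0$ and $n$ in the three cases of the theorem.

In each case, $\mathrm{Sim}(\pi)$ begins by running $\pi$ on virtual jobs of sizes $\mathbf Q$. It serves every present real job at least as fast as its virtual copy.

We check that this needs no advance knowledge of $\mathbf Q$. Suppose the virtual copy of $j$ has been released and has received service $x$. If the real job has finished, then $P_j$, and hence $Q_j$, is known. Otherwise $P_j>x$, and by Definition 1 the virtual copy finishes at this point exactly when $x=\tau_j$. So every virtual completion is known when it occurs.

We say that job $j$ *overruns* when it is present and has received service $\tau_j$. This requires $P_j>\tau_j$.

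#### Total Completion Time and Total Flow Time

Keep the simulation running throughout. Give each present real job its virtual rate. If these rates sum to less than $1$, raise the rate of one present job until they sum to $1$. The resulting vector lies in $\mathcal Y$.

A job with $P_j\le\tau_j$ has $P_j\le Q_j$, so it waits no longer than its virtual copy. For any job $j$, the total rate is at least $1$ while $j$ is present, and so $1-y_j\le\sum_{i\ne j}y_i$. Its waiting time is thus at most
$$
B_j=\sum_{i\ne j}P_i .
$$
This proves (3). Since $\mathbb E[B_j]\le M\le\mathrm{Opt}$, the rescue ratio is $1$.

#### Weighted Completion Time

Give each present job exactly its virtual rate until the first overrun. Until then, every present real job is also virtually present. So the waiting cost incurred is at most $\mathrm{wait}(\pi,\mathbf Q)$.

Let $j$ be the first job to overrun, breaking ties by index. Consider the schedule that PF produces from time $0$ for the jobs other than $j$, with their original release dates and full sizes. Let $W(x)$ be the weight of its unfinished jobs at time $x$, released or not. Its weighted completion time is
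$$
B_j=\int_0^\infty W(x)\,dx .
$$
This depends only on $\mathbf P_{-j}$, and Lemma 3 gives $\mathbb E[B_j]\le c_0\mathrm{Opt}$.

From the overrun on, we replay this schedule on a slowed clock $x(t)$ that starts at $0$, and give the rest of the time to $j$. While $j$ is present, set
$$
\dot x=\frac{W(x)}{W(x)+w_j},\qquad y_j=\frac{w_j}{W(x)+w_j}.
$$
Afterwards set $\dot x=1$ and $y_j=0$. Every other present job gets $\dot x$ times its rate under PF at time $x$.

These rates are feasible by convexity of $\mathcal Y$, and they respect the release dates because $x(t)\le t$. Every real job finishes no later than its copy in the replay. So the replay can be computed online, and the present jobs other than $j$ have weight at most $W=W(x(t))$.

Since $\dot x+y_j=1$, those jobs incur waiting cost at rate at most $W\dot x+Wy_j$. While $j$ is present, it incurs waiting cost at rate $w_j(1-y_j)=Wy_j$. At all times $Wy_j=\sqrt{(w_jy_j)(W\dot x)}$. By Cauchy–Schwarz, the waiting cost after the overrun is at most
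$$
\int W\dot x\,dt+2\int\sqrt{(w_jy_j)(W\dot x)}\,dt\le B_j+2\sqrt{w_jP_jB_j}.
$$
This proves (3), so the rescue ratio is $c_0$.

#### Weighted Flow Time

Simulate as in the previous case until the first overrun, say by job $j$. Then switch to WLAS. Let
$$
B_j=\Big(\sum_{i\ne j}\sqrt{w_iP_i}\Big)^2 .
$$
By Lemma 2, the remaining waiting cost is at most $\Lambda\le B_j+2\sqrt{w_jP_jB_j}$. Also $\mathbb E[B_j]\le nM\le n\,\mathrm{Opt}$. So the rescue ratio is $n$, and Theorem 1 follows. ∎

## 4 Lower Bounds

The following bounds match Theorem 1 up to its logarithmic factor.

**Theorem 2.** *Let $n\ge2$ and $\epsilon\le1/400$. Suppose a learner uses $m$ samples per job and, on every single-machine instance, outputs a $(1+\epsilon)$-optimal policy with probability at least $0.9$. Then:*

1. *$m=\Omega(n\epsilon^{-2})$ for each of the four objectives, even with unit weights and no release dates;*
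2. *$m=\Omega(n^2\epsilon^{-2})$ for weighted flow time.*

### 4.1 Meta Hard Instance

Let $n=\ell+h$ with integers $\ell,h\ge1$. Set $\delta=100\epsilon\le\frac14$ and $\lambda=\frac1{2h\ell}$. The objective is weighted flow time on one machine. There are two kinds of jobs.

- There are $\ell$ *light* jobs of weight $1$ and size $1$, released at times $0,1,\dots,\ell-1$.
- There are $h$ *heavy* jobs of weight $\ell$, released at time $0$. Heavy job $j$ has a hidden sign $\sigma_j\in\{-1,+1\}$, and
$$
P_j=\begin{cases}0&\text{with probability }1-\lambda,\\ \ell/2\ \ (\text{short})&\text{with probability }\lambda(\frac12+\sigma_j\delta),\\ 3\ell/2\ \ (\text{long})&\text{with probability }\lambda(\frac12-\sigma_j\delta).\end{cases}
$$

Call this distribution $\mathbf D^\sigma$. A heavy job is *active* if its size is positive. Inactive jobs finish at once, so every policy knows the active set at time $0$.

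**Lemma 11.** *If $m\le h\ell/(16\delta^2)$, then for every learner there is a $\sigma$ for which its policy costs more than $(1+\epsilon)\mathrm{Opt}(\mathbf D^\sigma)$ with probability at least $1/7$.*

### 4.2 Meta Analysis: Proof of Lemma 11

**Proof Sketch.** Suppose $j$ is the only active job. It should be tried before the light jobs if $\sigma_j=+1$, and after them if $\sigma_j=-1$. The samples do not reveal $\sigma_j$, so the learner errs on a constant fraction of the heavy jobs. The losses occur on disjoint events and add up.

**Formal Proof.** Fix a policy $\pi$, and suppose $j$ is the only active job. Consider the fraction of light jobs that finish while $j$ has received less than $\ell/2$ service. With the coins fixed, this fraction is the same whether $j$ is short or long. Let $f_j$ be its expectation over the coins. It depends on $\pi$ but not on $\sigma$.

**Lemma 12.** *Conditioned on $j$ being the only active job, the expected waiting cost of $\pi$ is at least $\ell^2\big(1-\sigma_j\delta(1-f_j)\big)$. Some policy attains $\ell^2$, and some policy attains $\ell^2(1-\sigma_j\delta)$.*

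*Proof.* We may assume that all jobs finish. Let $x_i$ be the service that $j$ has received at the $i$-th completion of a light job. That completion occurs no earlier than $i+x_i$. The release dates and sizes of the light jobs sum to $\sum_{i=1}^\ell i$, so their total waiting time is at least $\sum_ix_i$.

Job $j$ waits at least one unit for each light job that finishes before it. The waiting cost is therefore at least
$$
\sum_{i=1}^\ell\big(x_i+\ell\cdot\mathbf 1[x_i<P_j]\big).
$$
A term with $x_i<\ell/2$ is at least $\ell$. Any other term is at least $\ell/2$ if $j$ is short, and at least $3\ell/2$ if $j$ is long. Its expectation is thus at least $\ell(1-\sigma_j\delta)$. This proves the lower bound.

Running all light jobs first has waiting cost $\ell^2$. Alternatively, run $j$ for $\ell/2$ units, then the light jobs, and then the rest of $j$. This has expected waiting cost $\ell^2/2+(\frac12-\sigma_j\delta)\ell^2=\ell^2(1-\sigma_j\delta)$. ∎

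Define the error on job $j$ as $z_j=f_j$ if $\sigma_j=+1$, and $z_j=1-f_j$ otherwise. Let $\bar z$ be the average of the $z_j$ over the heavy jobs.

**Lemma 13.** $\mathrm{Cost}(\pi,\mathbf D^\sigma)\ge(1+\delta\bar z/12)\,\mathrm{Opt}(\mathbf D^\sigma)$.

*Proof.* A policy can be changed separately for each active set. By Lemma 12, the conditional cost of $\pi$ on the active set $\{j\}$ can be lowered by $\ell^2\delta z_j$. This set has probability $\lambda(1-\lambda)^{h-1}\ge\lambda/2$. Hence
$$
\mathrm{Cost}(\pi,\mathbf D^\sigma)-\mathrm{Opt}(\mathbf D^\sigma)\ge\frac{h\lambda}2\,\ell^2\delta\bar z=\frac{\ell\delta\bar z}4 .
$$

It remains to show that $\mathrm{Opt}(\mathbf D^\sigma)\le3\ell$. Let $X$ be the number of active jobs. Then $\mathbb E[X]=\frac1{2\ell}$ and $\mathbb E[X(X+1)]\le\frac5{4\ell}$. Run the light jobs first, and then the active jobs one by one. The expected weighted flow time is at most
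$$
\ell+\ell^2\,\mathbb E\big[X+\tfrac34X(X+1)\big]\le3\ell .\qquad\blacksquare
$$

Now draw $\sigma$ uniformly at random. Flipping $\sigma_j$ changes the law of the samples by KL divergence
$$
m\cdot2\lambda\delta\ln\frac{1+2\delta}{1-2\delta}\le16m\lambda\delta^2\le\frac12 .
$$
By Pinsker's inequality, the two laws are within total variation distance $\frac12$. So the expectation of $f_j\in[0,1]$ changes by at most $\frac12$, which gives $\mathbb E[z_j]\ge\frac14$.

Since $\bar z\le1$, it follows that $\Pr[\bar z\ge\frac18]\ge\frac17$. The same bound then holds for some fixed $\sigma$. On this event, Lemma 13 gives a ratio of at least $1+\delta/96>1+\epsilon$. This proves Lemma 11. ∎

### 4.3 Proof of Theorem 2

Since $1/7>0.1$, Lemma 11 forces $m>h\ell/(16\delta^2)=\Omega(h\ell\epsilon^{-2})$.

#### All Four Objectives

Take $\ell=1$ and $h=n-1$. All weights are $1$ and all release dates are $0$, so the four objectives coincide. We get $m=\Omega(n\epsilon^{-2})$.

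#### Weighted Flow Time

Take $\ell=\lfloor n/2\rfloor$ and $h=\lceil n/2\rceil$. We get $m=\Omega(n^2\epsilon^{-2})$. ∎

## References

[1] A. Agarwal, R. Ghuge, V. Nagarajan, and Z. Zhuo. Semi-bandit learning for monotone stochastic optimization. arXiv:2312.15427.

[2] R. Cole and T. Roughgarden. The sample complexity of revenue maximization. *STOC*, 2014.

[3] N. Gast, B. Gaujal, and A. Obrecht. Scheduling jobs with unknown size distribution in a M/G/1 queue: the shifted empirical Gittins. arXiv:2606.24703, 2026.

[4] C. Guo, Z. Huang, Z. G. Tang, and X. Zhang. Generalizing complex hypotheses on product distributions: auctions, prophet inequalities, and Pandora's problem. *COLT*, 2021.

[5] C. Guo, Z. Huang, and X. Zhang. Settling the sample complexity of single-parameter revenue maximization. *STOC*, 2019.

[6] J. Hartline and S. Taggart. Sample complexity for non-truthful mechanisms. *EC*, 2019.

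[7] S. Im, J. Kulkarni, and K. Munagala. Competitive algorithms from competitive equilibria: non-clairvoyant scheduling under polyhedral constraints. *Journal of the ACM*, 65(1), 2018.

[8] N. Megow and T. Vredeveld. A tight 2-approximation for preemptive stochastic scheduling. *Mathematics of Operations Research*, 39(4), 2014.

[9] N. Merlis, H. Richard, F. Sentenac, C. Odic, M. Molina, and V. Perchet. On preemption and learning in stochastic scheduling. arXiv:2205.15695.

[10] B. Moseley, H. Newman, K. Pruhs, and R. Zhou. Robust Gittins for stochastic scheduling. arXiv:2504.10743, 2025.

[11] R. Motwani, S. Phillips, and E. Torng. Nonclairvoyant scheduling. *Theoretical Computer Science*, 130(1), 1994.

[12] S. Ramakrishna, A. Harlev, and Z. Scully. Empirical Gittins for data-driven M/G/1 scheduling with arbitrary job size distributions. *SIGMETRICS*, 2026.

[13] P. te Rietmole and M. Uetz. Sequencing stochastic jobs with a single sample. arXiv:2308.11461, 2023.

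[14] K. C. Sevcik. Scheduling for minimum total loss using service time distributions. *Journal of the ACM*, 21(1), 1974.

[15] V. Vovk, A. Gammerman, and G. Shafer. *Algorithmic Learning in a Random World*. Springer, 2005.

[16] G. Weiss. On almost optimal priority rules for preemptive scheduling of stochastic jobs on parallel machines. *Advances in Applied Probability*, 27(3), 1995.

[17] Z. Zhuo and V. Nagarajan. Near-optimal regret for semi-bandit learning of monotone stochastic problems. arXiv:2610.24446, 2026.

## Appendix A: Sublinearly Many Samples Do Not Beat Round Robin

Consider total completion time on one machine without release dates. Round robin has ratio at most $2$ and uses no samples [11]. The matching lower bound in [11] uses exponentially distributed sizes. We hide such sizes behind rare events.

**Theorem 3.** *If $m=o(n)$, then for every learner there is a $\mathbf D$ with $\mathbb E[\mathrm{Cost}(\pi,\mathbf D)]\ge(2-o(1))\,\mathrm{Opt}(\mathbf D)$.*

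*Proof.* Let $\lambda=(n(m+1))^{-1/2}$, so that $n\lambda\to\infty$ and $m\lambda\to0$. Draw independent exponential variables $x_1,\dots,x_n$ of mean $1$. Under $D_j$, job $j$ has size $x_j$ with probability $\lambda$, in which case we call it active, and size $0$ otherwise.

A policy that knows $\mathbf D$ can run the active jobs shortest first. Its cost is $\sum_jx_j+\sum_{i<j}\min\{x_i,x_j\}$, with both sums over active jobs. Averaging over $\mathbf D$,
$$
\mathbb E[\mathrm{Opt}(\mathbf D)]\le n\lambda+\frac12\binom n2\lambda^2 .
$$

Let $X$ count the active jobs whose samples are all zero. Conditioned on the samples and the active set, these jobs have independent exponential sizes of mean $1$. They are served at total rate at most $1$. By memorylessness, the $i$-th completion among them has expected time at least $i$. The learner's average cost is therefore at least
$$
\mathbb E\binom X2=\binom n2\lambda^2(1-\lambda)^{2m}.
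$$
The ratio of the two bounds tends to $2$, so some $\mathbf D$ satisfies the claim. ∎
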